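\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\kzerox}{k_0\langle X\rangle}
\newcommand{\konex}{k_1\langle X\rangle}
\newcommand{\Om}{\widetilde{\Omega}}

\begin{document}

\title{A short proof that the $T$-spaces of central polynomials of the Grassmann algebras are not finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2009 (see \cite{BR}), C. Bekh-Ochir and S. A. Rankin answered a question of S. V. Okhitin by proving that over any field of characteristic $p>2$, the $T$-spaces $CP(G_0)$ and $CP(G)$ of central polynomials of the infinite-dimensional nonunitary and unitary Grassmann algebras are not finitely based. Their argument rests on earlier determinations of all the identities and all the central polynomials of these algebras.

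We give a short proof that needs neither, and that treats both algebras and all such fields at once. The Grassmann algebra contains an algebra of differential forms on which central polynomials take closed values. A homotopy shows that, up to exact forms, a central polynomial in $n$ variables produces only forms of degree at most $n$, and the theorem follows.
\end{abstract}

\section{Introduction and preliminaries}

Throughout, $k$ is a field, finite or infinite, of characteristic $p>2$. We write $\kzerox$ and $\konex$ for the free nonunitary and unitary associative $k$-algebras on $X=\{x_1,x_2,\ldots\}$. Homomorphisms from $\konex$ are understood to preserve $1$. A {\em $T$-space} of either algebra is a linear subspace that every endomorphism maps into itself. The $T$-space $H^S$ generated by a set $H$ is thus spanned by the polynomials $f(u_1,\ldots,u_n)$ with $f\in H$ and the $u_i$ arbitrary. A $T$-space is {\em finitely based} if it is $H^S$ for a finite set $H$.

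Let $G$ be the unitary Grassmann algebra over $k$ on $E=\{e_1,e_2,\ldots\}$, and let $G_0$ be the subalgebra of elements without constant term. Each $g\in G$ is the sum of its even part $g^+$ and its odd part $g^-$. Even elements are central, while odd elements anticommute and have square zero. Hence
\begin{equation}\label{commutator}
 [g,h]=2g^-h^-\qquad(g,h\in G).
\end{equation}

The letter $A$ will stand for either $G_0$ or $G$, and $F$ for $\kzerox$ or $\konex$ accordingly. The identities of $A$ form an ideal $T(A)$ of $F$. A {\em central polynomial} of $A$ is an element of $\kzerox$ that is not an identity of $A$ and has only central values on $A$. These polynomials generate the $T$-space $CP(A)$ of $F$.

In 1988, S. V. Okhitin \cite{Ok} asked whether the $T$-space of central polynomials of an algebra must be finitely based. In characteristic zero it must, by a theorem of V. V. Shchigolev \cite{Sh01}. C. Bekh-Ochir and S. A. Rankin \cite{BR} proved that for $p>2$, both $G_0$ and $G$ are counterexamples. They start from the descriptions of $T(A)$ and $CP(A)$ (see \cite{BR10,BR11}), and then compute with a normal form modulo $T(G_0)$, first for $G_0$ and afterwards for $G$. For $G$ over an infinite field, the result is also due to A. Brand\~ao Jr., P. Koshlukov, A. Krasilnikov and E. A. da Silva \cite{BKKS} and to A. V. Grishin \cite{Gr}. In that case it can be obtained by combining the description of $CP(G)$ with a lemma from Shchigolev's work \cite{Sh00} on infinitely based $T$-spaces; see \cite[Section 2]{DK} for an account.

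We shall prove the theorem of \cite{BR} directly from the definitions. No generators of $T(A)$ or $CP(A)$ are needed, nor is a normal form in the free algebra or a reduction to homogeneous polynomials. Instead, we exhibit a linear functional that vanishes on every substitution instance of every central polynomial in fewer than $2m$ variables, but not on a certain central polynomial $w_m$ in $2m$ variables.

Several ingredients are borrowed. The polynomials $w_m$ are those of \cite{BR}, and go back to \cite{Sh00}. The product on even forms in Lemma \ref{closed} is the Fedosov product; for this product and the map $a\mapsto a+da$, compare J. Cuntz and D. Quillen \cite{CQ}. B. Feigin and B. Shoikhet \cite{FS} used even forms to describe the free algebra modulo the identity $[[x_1,x_2],x_3]$. S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul and J. Li \cite{BEJKL} extended that description to positive characteristic, with commutators corresponding to exact forms. Lemma \ref{homotopy} adapts the classical proof of the homotopy invariance of de Rham cohomology. What we add is the application of this homotopy to an arbitrary central polynomial, which makes a classification unnecessary. None of the cited results is used in the proofs.

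\begin{lemma}\label{even}
Every element of $CP(A)$ has only even values on $A$. Conversely, every $f\in\kzerox$ that has only even values on $A$ lies in $CP(A)$.
\end{lemma}

\begin{proof}
If $e_i$ does not occur in $g\in A$, then $[g,e_i]=2g^-e_i$, which is zero only if $g^-=0$. So the central elements of $A$ are exactly its even elements. The polynomials with only even values form a $T$-space, and the first assertion follows. In the second, $f$ is either a central polynomial or an identity. In the latter case it is the difference of the central polynomials $f+[x_1,x_2]$ and $[x_1,x_2]$.
\end{proof}

\begin{definition}
Put $\kappa(u,v)=[u,v]u^{p-1}v^{p-1}$, and for $m\ge1$ put
$$
 w_m=\kappa(x_1,x_2)\kappa(x_3,x_4)\cdots\kappa(x_{2m-1},x_{2m}).
$$
\end{definition}

For $g,h\in G$, the product $g^-h^-$ is annihilated by both $g^-$ and $h^-$, so \eqref{commutator} gives
\begin{equation}\label{kappa}
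 \kappa(g,h)=2\,(g^+)^{p-1}g^-\,(h^+)^{p-1}h^-.
\end{equation}
This element is even. By Lemma \ref{even}, $w_m\in CP(A)$ for every $m\ge1$.

\section{For $p>2$, central polynomials yield closed forms}

Fix an integer $N\ge1$.

\begin{definition}
Choose disjoint subsets $E_0,E_1,\ldots,E_N$ of $E$, each of size $2p-1$. If $y_1,\ldots,y_{2p-1}$ are the elements of $E_i$, put
$$
 t_i=y_1y_2+y_3y_4+\cdots+y_{2p-3}y_{2p-2},\qquad \xi_i=y_{2p-1}.
$$
Let $\Om$ be the unitary subalgebra of $G$ generated by the $t_i$ and $\xi_i$ with $0\le i\le N$, and let $\Omega$ be the one generated by those with $1\le i\le N$.
\end{definition}

The $p-1$ summands of $t_i$ commute and have square zero. Hence $t_i^p=0$, while $t_i^{p-1}=(p-1)!\,y_1\cdots y_{2p-2}\ne0$. The {\em monomials}
$$
 \prod_{i=0}^N t_i^{\alpha_i}\xi_i^{\epsilon_i},\qquad 0\le\alpha_i<p,\quad \epsilon_i\in\{0,1\},
$$
are therefore nonzero. They form a linear basis of $\Om$, since each is determined by its degrees $2\alpha_i+\epsilon_i$ in the sets $E_i$.

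Thus $\Om$ is the exterior algebra on $\xi_0,\ldots,\xi_N$ over $k[t_0,\ldots,t_N]/(t_0^p,\ldots,t_N^p)$. As $t_i^p$ has derivative zero, the usual differential
$$
 d=\sum_{i=0}^N\xi_i\,\frac{\partial}{\partial t_i}
$$
is defined on $\Om$. It reverses parity, maps $\Omega$ into $\Omega$, and satisfies $d^2=0$ and $d(ab)=(da)b+(a^+-a^-)\,db$.

\begin{definition}
For even $a\in\Om$, put $\widehat a=a+da$, and let $B$ be the set of all such elements $\widehat a$. For $\omega\in\Omega$, let $\tau(\omega)$ be the coefficient of $\prod_{i=1}^N t_i^{p-1}\xi_i$ in $\omega$.
\end{definition}

No monomial of $\xi_i\,\partial\omega/\partial t_i$ contains $t_i^{p-1}$, and so
\begin{equation}\label{exact}
 \tau(d\omega)=0\qquad(\omega\in\Omega).
\end{equation}

\begin{lemma}\label{closed}
The set $B$ is a unitary subalgebra of $\Om$. If $f(x_1,\ldots,x_n)\in CP(A)$ and $v_1,\ldots,v_n\in B\cap A$, then $d\bigl(f(v_1,\ldots,v_n)\bigr)=0$.
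\end{lemma}

\begin{proof}
Clearly $B$ is a subspace containing $1$. For even $a$ and $b$ we have
$$
 (a+da)(b+db)=c+dc,\qquad\text{where } c=ab+da\,db,
$$
so $B$ is a subalgebra. Consequently $f(v_1,\ldots,v_n)=c+dc$ for some even $c$. By Lemma \ref{even}, the odd part $dc$ vanishes. The value of $f$ is thus $c$, and $dc=0$.
\end{proof}

The next lemma is the main step. The spare generator $t_0$ serves as the parameter of a homotopy.

\begin{lemma}\label{homotopy}
Let $f(x_1,\ldots,x_n)\in CP(A)$, and let $a_1,\ldots,a_n\in\Omega\cap A$ be even. Let $b\in\xi_j\Omega$ be even, where $1\le j\le N$. Then replacing one of the $a_i$ by $a_i+b$ changes $f(\widehat a_1,\ldots,\widehat a_n)$ by an element of $d\Omega$.
\end{lemma}

\begin{proof}
We may suppose that $i=1$. The ideal $\xi_jG$ of $G$ has square zero. Hence for $z\in\xi_jG$, expanding $f$ gives
$$
 f(\widehat a_1+z,\widehat a_2,\ldots,\widehat a_n)-f(\widehat a_1,\widehat a_2,\ldots,\widehat a_n)=L(z),\qquad L(z)=\sum_l r_l\,z\,s_l,
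$$
with $r_l,s_l\in\Omega$ independent of $z$. Both $b$ and $db$ lie in $\xi_jG$, so we must show that $L(\widehat b)\in d\Omega$.

Take $z=\widehat{t_0b}=t_0\widehat b+\xi_0b$, which lies in $\xi_jG$ and in $B\cap A$. Moving $t_0$ and $\xi_0$ to the left, we obtain
$$
 L(z)=t_0L(\widehat b)+\xi_0\gamma,\qquad\text{where }\gamma=\sum_l(r_l^+-r_l^-)\,b\,s_l\in\Omega.
$$
Now $L(z)$ is a difference of two values of $f$ on $B\cap A$, so by Lemma \ref{closed},
$$
 0=d\bigl(L(z)\bigr)=\xi_0\bigl(L(\widehat b)-d\gamma\bigr)+t_0\,d\bigl(L(\widehat b)\bigr).
$$
Since $L(\widehat b)$ and $\gamma$ belong to $\Omega$, comparing the monomials that contain $\xi_0$ gives $L(\widehat b)=d\gamma$.
\end{proof}

\begin{proposition}\label{vanishing}
Let $f(x_1,\ldots,x_n)\in CP(A)$ with $n<N$. Then for all even $a_1,\ldots,a_n\in\Omega\cap A$, we have $\tau\bigl(f(\widehat a_1,\ldots,\widehat a_n)\bigr)=0$.
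\end{proposition}

\begin{proof}
By Lemma \ref{homotopy} and \eqref{exact}, we may delete from the $a_i$, one at a time, all terms that contain some $\xi_j$, without changing $\tau\bigl(f(\widehat a_1,\ldots,\widehat a_n)\bigr)$. So suppose that each $a_i$ is a polynomial in $t_1,\ldots,t_N$. Then $f(\widehat a_1,\ldots,\widehat a_n)$ is a sum of products of the elements $da_1,\ldots,da_n$, with coefficients that are polynomials in $t_1,\ldots,t_N$. The $da_i$ are odd, so a nonzero product has no repeated factor, and each $da_i$ is linear in $\xi_1,\ldots,\xi_N$. Thus every monomial that occurs contains at most $n$ of the $\xi_j$, whereas $\tau$ reads off a monomial that contains $N$ of them.
\end{proof}

\section{For $p>2$, neither $CP(G_0)$ nor $CP(G)$ is finitely based}

\begin{lemma}\label{witness}
If $n<2m$, and $H\subseteq CP(A)$ consists of polynomials in $x_1,\ldots,x_n$, then $w_m\notin H^S$.
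\end{lemma}

\begin{proof}
Take $N=2m$. Let $\theta\colon F\to A$ be the homomorphism that sends $x_i$ to $\widehat t_i=t_i+\xi_i$ for $i\le N$, and the other variables to $0$. Its image lies in the subalgebra $B\cap\Omega\cap A$. So for each $u\in F$ we have $\theta(u)=\widehat a$, where $a=\theta(u)^+\in\Omega\cap A$. By Proposition \ref{vanishing}, the linear map $\tau\theta$ vanishes on $f(u_1,\ldots,u_n)$ for all $f\in H$ and $u_1,\ldots,u_n\in F$. It therefore vanishes on $H^S$. But by \eqref{kappa},
$$
 \theta(w_m)=2^m\prod_{i=1}^{N}t_i^{p-1}\xi_i,
$$
and so $\tau\theta(w_m)=2^m\ne0$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $p>2$, and let $A$ be $G_0$ or $G$. If a $T$-space $V\subseteq CP(A)$ contains every $w_m$, then $V$ is not finitely based. In particular, neither $CP(G_0)$ nor $CP(G)$ is finitely based.
\end{theorem}

\begin{proof}
A finite set $H\subseteq V$ involves only the variables $x_1,\ldots,x_n$ for some $n$. If $2m>n$, then $w_m\in V$, while $w_m\notin H^S$ by Lemma \ref{witness}. Hence $H^S\ne V$.
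\end{proof}

The following consequence is also in \cite{BR}. For $A=G$ and $k$ infinite, it is essentially due to Shchigolev \cite{Sh00}.

\begin{corollary}
Let $W=\{w_m\mid m\ge1\}$. Then the $T$-spaces $W^S$ and $W^S+T(A)$ of $F$ are not finitely based.
\end{corollary}

\begin{proof}
Identities have no constant term, so $T(A)\subseteq CP(A)$ by Lemma \ref{even}. Theorem \ref{main} therefore applies to both.
\end{proof}

\end{document}
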